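\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A one-paragraph proof of the flattening rank bound\\ for semi-diagonal tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munh\'a Correia, Sudakov and Tomon proved that a semi-diagonal tensor $T:A^d\to\mathbb F$ has a flattening of rank at least $|A|/(d-1)$. We give a one-paragraph proof. A single greedy rule sorts $A$ into $d-1$ boxes, and the $k$-th box indexes the rows of a nonsingular triangular submatrix of the $k$-th flattening. The proof works over every field and shows more: \emph{any} $d-1$ of the $d$ flattening ranks sum to at least $|A|$.
\end{abstract}

\section{Introduction}

Let $\mathbb F$ be a field, $A$ a finite set and $d\ge2$, and write $[d]=\{1,\dots,d\}$. A tensor $T:A^d\to\mathbb F$ is \emph{semi-diagonal} if
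\begin{itemize}
\item $T(a,\dots,a)\ne0$ for every $a\in A$, and
\item $T(a_1,\dots,a_d)=0$ whenever $a_1,\dots,a_d$ are pairwise distinct.
\end{itemize}
The other entries are arbitrary. The \emph{$k$-th flattening} of $T$ is the matrix $M_k$ that has the entry $T(a_1,\dots,a_d)$ in row $a_k$ and column $(a_1,\dots,a_{k-1},a_{k+1},\dots,a_d)$. We write $r_k$ for its rank.

\paragraph{Known results.}
The main theorem of Munh\'a Correia, Sudakov and Tomon \cite[Theorem~1]{MST} states that every semi-diagonal tensor satisfies
\begin{equation}\label{eq:max}
\max_{k\in[d]} r_k\ \ge\ \frac{|A|}{d-1}.
\end{equation}
They deduce it from the stronger inequality \cite[Theorem~2]{MST}
\begin{equation}\label{eq:sum}
r_1+\dots+r_d\ \ge\ \frac{d}{d-1}\,|A|,
\end{equation}
show that it is best possible, and apply it to Oddtown problems, forbidden intersections and rainbow matchings. Theirs is the simplest earlier proof of \eqref{eq:max} that I know. Pohoata, Sauermann and Zakharov \cite{PSZ} later used a related statement about multilinear forms to bound rainbow matchings in partite hypergraphs. They describe their argument as an adaptation of the one in \cite{MST}.\footnote{I rely here on the description in the introduction of \cite{PSZ}. I have not been able to consult the full argument in their Section~4.}

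\paragraph{What is new.}
We give a short direct proof of the following strengthening.

\begin{theorem}\label{thm:main}
If $T:A^d\to\mathbb F$ is semi-diagonal, then $\displaystyle |A|\le\sum_{k\ne j}r_k$ for every $j\in[d]$.
\end{theorem}

Bounding each of the $d-1$ terms by the maximum gives \eqref{eq:max}. Adding the $d$ inequalities gives \eqref{eq:sum}. Theorem~\ref{thm:main} is strictly stronger than both: for $d=3$ and $|A|=4m$, the ranks $(m,m,4m)$ satisfy \eqref{eq:max} and \eqref{eq:sum}, but the theorem excludes them.

The whole proof is in Section~\ref{sec:proof} and uses no outside result. Section~\ref{sec:compare} compares it with the original. Section~\ref{sec:more} contains by-products and examples, none of which is needed for the proof.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By permuting the coordinates, we may assume $j=d$. Start with empty boxes $B_1,\dots,B_d$ and place the elements of $A$ in them one at a time, by the following rule. Put $a$ in $B_k$, where $k\in[d]$ is largest such that
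\begin{equation}\label{eq:nonzero}
T(b_1,\dots,b_{k-1},a,\dots,a)\ne0
\quad\text{for some already placed } b_1\in B_1,\ \dots,\ b_{k-1}\in B_{k-1}.
\end{equation}
The value $k=1$ qualifies, since $T(a,\dots,a)\neq0$. The value $k=d$ does not, since $b_1,\dots,b_{d-1},a$ would be pairwise distinct. So the chosen $k$ is at most $d-1$, and since $k+1$ does not qualify,
\begin{equation}\label{eq:zero}
T(b_1,\dots,b_{k-1},b,a,\dots,a)=0
\quad\text{for every $b$ already in $B_k$.}
\end{equation}
The entries in \eqref{eq:nonzero} and \eqref{eq:zero} lie in one column of $M_k$. Hence row $a$ of $M_k$ is not a linear combination of the rows indexed by the earlier elements of $B_k$. The rows of $M_k$ indexed by $B_k$ therefore stay linearly independent, and at the end
\[
|A|=|B_1|+\dots+|B_{d-1}|\le r_1+\dots+r_{d-1}.\qedhere
\]
\end{proof}

\section{Comparison and credit}\label{sec:compare}

The proof in \cite{MST} establishes \eqref{eq:sum} by induction on $|A|$. It picks a nonzero entry with as many distinct coordinates as possible, and defines a graph on the nonzero entries with the same set of coordinates. A connected component of this graph determines a set $J\subseteq[d]$ of ``good'' directions and a nonempty set $Y\subseteq A$ with $|Y|<|J|$. Three claims then show that deleting $Y$ lowers the flattening rank in every direction of $J$, and a weighted count closes the induction.

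The proof above needs no auxiliary graph, no classification of directions, no subtensors and no intermediate claims. It assigns each element of $A$ to a single flattening, so rank losses in several directions never have to be balanced. It also never analyses which coordinates of a tuple coincide, because elements of different boxes are automatically distinct. Its only linear algebra is the standard triangular criterion for independence (see \cite{BF}).

Some ingredients have precedents. The use of a maximal nonzero entry to force neighbouring entries to vanish appears, with a different notion of maximality, in \cite[Claim~3]{MST}. Triangular submatrices of flattenings are used by Sudakov and Tomon \cite[Section~2.3]{ST}. Turning a one-coloured matching into a rainbow matching one edge at a time appears in \cite[Section~2]{PSZ}, where a similar argument is credited to Glebov, Sudakov and Szab\'o \cite{GSS}. To my knowledge, the placement rule \eqref{eq:nonzero} and Theorem~\ref{thm:main} are new.

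\section{By-products and sharpness}\label{sec:more}

\subsection*{A triangular version}

Suppose that $A$ is linearly ordered, and place its elements in increasing order. Then the proof uses the vanishing of $T(b_1,\dots,b_{d-1},a)$ only when the $b_i$ are pairwise distinct and all smaller than $a$. So this weaker hypothesis, together with a nonzero diagonal, already gives $|A|\le r_1+\dots+r_{d-1}$.

\subsection*{Tuples of sets}

The placement rule depends only on which entries of $T$ vanish. We can therefore replace matrix rank by any other bound on the size of a triangular pattern. One such bound is the skew Bollob\'as theorem of Frankl \cite{F}:

\begin{quote}
If $P_1,\dots,P_m$ are $p$-element sets and $Q_1,\dots,Q_m$ are $q$-element sets, with $P_i\cap Q_i=\emptyset$ for all $i$ and $P_h\cap Q_i\ne\emptyset$ for all $h<i$, then $m\le\binom{p+q}{p}$.
\end{quote}

\begin{corollary}\label{cor:sets}
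For each $a\in A$, let $X_1(a),\dots,X_d(a)$ be pairwise disjoint sets of sizes $s_1,\dots,s_d$, and put $s=s_1+\dots+s_d$. Suppose that $X_1(a_1),\dots,X_d(a_d)$ are not pairwise disjoint whenever $a_1,\dots,a_d$ are pairwise distinct. Then, for every $j\in[d]$,
\[
|A|\le\sum_{k\ne j}\binom{s}{s_k}.
\]
\end{corollary}

\begin{proof}
We may assume $j=d$. Let $T(a_1,\dots,a_d)$ be $1$ if $X_1(a_1),\dots,X_d(a_d)$ are pairwise disjoint, and $0$ otherwise. This tensor is semi-diagonal, so the placement rule partitions $A$ into $B_1,\dots,B_{d-1}$. For $a\in B_k$, take $b_1,\dots,b_{k-1}$ as in \eqref{eq:nonzero} and set
\[
P_a=X_k(a),\qquad Q_a=\bigcup_{i<k}X_i(b_i)\ \cup\ \bigcup_{i>k}X_i(a).
\]
By \eqref{eq:nonzero}, the $d$ sets used here are pairwise disjoint, so $P_a\cap Q_a=\emptyset$ and $|Q_a|=s-s_k$. If $b$ entered $B_k$ before $a$, then by \eqref{eq:zero} replacing $P_a$ with $P_b$ destroys pairwise disjointness, so $P_b\cap Q_a\ne\emptyset$. Frankl's theorem gives $|B_k|\le\binom{s}{s_k}$, and we sum over $k$.
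\end{proof}

This improves the bound $(d-1)\max_k\binom{s}{s_k}$ of \cite[Theorem~10]{MST}. With $d=t$ and all $s_k=r$, it recovers \cite[Theorem~9]{MST}: any family of more than $(t-1)\binom{rt}{r}$ matchings of size $t$ in an $r$-uniform hypergraph has a rainbow matching of size $t$.

\subsection*{Sharpness}

The following example is from \cite{MST}. Split $A$ into $m=\lceil |A|/(d-1)\rceil$ nonempty blocks of size at most $d-1$. Let $T(a_1,\dots,a_d)$ be $1$ if all the $a_i$ lie in one block, and $0$ otherwise. Then $T$ is semi-diagonal. Each flattening has exactly $m$ distinct rows, whose supports are nonempty and disjoint, so every $r_k$ equals $m$. Thus \eqref{eq:max} is best possible, and Theorem~\ref{thm:main} holds with equality when $d-1$ divides $|A|$. On this example, our rule puts the $k$-th element of each block in $B_k$.

For arbitrary prescribed bounds on the ranks, Theorem~\ref{thm:main} is sharp up to an additive error of at most $d-1$.

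\begin{proposition}
For all integers $1\le\rho_1\le\dots\le\rho_d$ and every field, there is a semi-diagonal tensor with $r_k\le\rho_k$ for all $k$ and $|A|=\rho_1+\dots+\rho_{d-1}-(d-1)$.
\end{proposition}

\begin{proof}
For $1\le \ell<\rho_d$, let $J_\ell=\{k\in[d]:\rho_k>\ell\}$, and note that $d\in J_\ell$. Let $A$ be a disjoint union of sets $C_\ell$ with $|C_\ell|=|J_\ell|-1$. Each $k$ lies in exactly $\rho_k-1$ of the sets $J_\ell$, so $|A|=\sum_{k<d}(\rho_k-1)$. Define
\[
T(a_1,\dots,a_d)=\sum_{1\le \ell<\rho_d}\ \prod_{k\in J_\ell}\mathbf 1_{C_\ell}(a_k).
\]
On a diagonal tuple, exactly one summand is $1$ and the others are $0$. On a tuple of distinct elements, every summand is $0$, because $|J_\ell|>|C_\ell|$. So $T$ is semi-diagonal. Each column of $M_k$, as a function of $a_k$, is a linear combination of the constant function and the $\rho_k-1$ functions $\mathbf 1_{C_\ell}$ with $\ell<\rho_k$. Hence $r_k\le\rho_k$.
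\end{proof}

\end{document}
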